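\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\usepackage{titlesec}
\titleformat{\section}{\normalfont\large\bfseries}{\thesection.}{.8ex}{}
\titleformat{\subsection}{\normalfont\bfseries}{\thesubsection.}{.8ex}{}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Counting Permutations with Odd Peaks and\\ Even Valleys by Cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gessel and Zhuang showed that permutations whose peaks are all odd and whose valleys are all even have the exponential generating function
\[
F(x)=\frac{3\sin(\frac12x)+3\cosh(\frac12\sqrt3x)}{3\cos(\frac12x)-\sqrt3\sinh(\frac12\sqrt3x)}
=\left(1-E_1x+E_3\frac{x^3}{3!}-E_4\frac{x^4}{4!}+\cdots\right)^{-1},
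\]
where $E(x)=\sum_{n\ge0}E_nx^n\!/n!=\sec x+\tan x$. We give a short proof of both formulas. If $\omega$ is a primitive cube root of unity, then the objects counted by $F(x)E(\omega x)$ cancel in threes, leaving $1$ plus a real multiple of $1+\omega$. Comparing real and imaginary parts determines $F(x)$. The proof uses no differential equations, symmetric functions, or computer algebra. We also observe that $F(x)$ is a logarithmic derivative, which turns the asymptotic formula for its coefficients into an exact one.
\end{abstract}

\section{Introduction}

A problem on discrete Morse functions led Liviu Nicolaescu \cite{nic} to the following question about permutations. Write a permutation of $[n]=\{1,2,\dots,n\}$, or of any set of $n$ integers, as a word $\pi=\pi_1\pi_2\cdots\pi_n$. A position $i$ with $1<i<n$ is a \emph{peak} if $\pi_i$ is larger than both of its neighbors and a \emph{valley} if it is smaller than both. Let us call $\pi$ \emph{good} if its peaks are all odd and its valleys are all even. For example, $4165327$ is good, since its only peak is $3$ and its valleys are $2$ and $6$. If $f(n)$ is the number of good permutations of $[n]$, how fast does $f(n)/n!$ decay?

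Gessel and Zhuang \cite{gz} answered this question by finding the series $F(x)=\sum_{n\ge0}f(n)x^n\!/n!$, both in closed form and in terms of the Euler numbers $E_n$, which are defined by
\[
E(x)=\sum_{n=0}^\infty E_n\frac{x^n}{n!}=\sec x+\tan x=\tan\Bigl(\frac\pi4+\frac x2\Bigr).
\]
They gave two proofs. The first leads to four nonlinear differential equations, whose solution is guessed and then checked by computer. The second gives the Euler number formula by applying a homomorphism to Gessel's run theorem \cite{thesis}, an identity for noncommutative symmetric functions. It interprets the result through inclusion-exclusion, and reaches the closed form by multisection and another computer check. Zhuang's later account \cite{zhuang} follows the second proof.

In Section \ref{s-2} we obtain both formulas from one cancellation and then deduce the asymptotics. The only outside result needed for the two formulas is Andr\'e's theorem \cite{andre} (see also \cite[Theorem 1.1]{stanley}): any $k$ distinct integers have $E_k$ arrangements of the form $\tau_1<\tau_2>\tau_3<\cdots$, and $E_k$ arrangements of the form $\tau_1>\tau_2<\tau_3>\cdots$.

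We take from \cite{gz} a convenient description of good permutations. As defined by Chebikin \cite{chebikin}, an \emph{alternating descent} of $\pi$ is a position $i\in[n-1]$ at which the comparison of $\pi_i$ with $\pi_{i+1}$ violates the pattern $\pi_1<\pi_2>\pi_3<\cdots$. Breaking $\pi$ after each alternating descent divides it into its \emph{alternating runs}; those of $4165327$ are $4$, $1$, $6$, $53$, $2$, and $7$. Three consecutive letters $\pi_{i-1}\pi_i\pi_{i+1}$ follow the pattern exactly when $i$ is an even peak or an odd valley. So a permutation is good if and only if each of its alternating runs has length at most~$2$.

Our method is to append to a good permutation a tail that follows the pattern, and to weight each letter of the tail by a cube root of unity. With weight $-1$, cancellation by moving the boundary between two factors is classical; it underlies the reciprocity theorem for words of Carlitz, Scoville, and Vaughan \cite{csv}, a close relative of the run theorem. Cube roots of unity also appear in \cite[Section 3.1]{gz}, where they serve to compare the two formulas for $F(x)$. The new step, as far as we know, is to use them as weights in the count itself. In Section \ref{s-3} we apply the same argument to two related results of \cite{gz}.

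\section{Permutations with Odd Peaks and Even Valleys}
\label{s-2}

\subsection{The generating function}

\begin{thm}[Gessel and Zhuang]
\label{t-main}
The exponential generating function for good permutations is
\begin{align}
F(x)&=\frac{3\sin(\frac12x)+3\cosh(\frac12\sqrt3x)}{3\cos(\frac12x)-\sqrt3\sinh(\frac12\sqrt3x)}\label{e-trig}\\
&=\left[\sum_{n=0}^\infty\left(E_{3n}\frac{x^{3n}}{(3n)!}-E_{3n+1}\frac{x^{3n+1}}{(3n+1)!}\right)\right]^{-1}.\label{e-euler}
\end{align}
\end{thm}

All of the counting is contained in the following lemma.

\begin{lem}
\label{l-cut}
Let $\omega=e^{2\pi i/3}$, and let $C(x)$ be the exponential generating function for nonempty good permutations whose last alternating run has length $1$. Then
\begin{equation}
\label{e-key}
F(x)E(\omega x)=1+(1+\omega)C(x).
\end{equation}
\end{lem}

\begin{proof}
A \emph{cut} of $\pi$ is a factorization $\pi=\sigma\tau$, with empty factors allowed, in which $\sigma$ is good and $\tau$ lies within the last alternating run of $\pi$. Its \emph{weight} is $\omega^k$, where $k$ is the length of $\tau$.

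To build a permutation of $[n]$ together with a cut in which $\tau$ has length $k$, we choose the letters of $\tau$ in $\binom nk$ ways and arrange the others into $\sigma$ in $f(n-k)$ ways. We then arrange $\tau$ to follow the pattern $\pi_1<\pi_2>\pi_3<\cdots$ in the last $k$ positions. By Andr\'e's theorem this can be done in $E_k$ ways, whatever the parity of $n-k$. So the total weight of all cuts of all permutations of $[n]$ is $\sum_k\binom nk f(n-k)E_k\omega^k$, which is the coefficient of $x^n\!/n!$ in $F(x)E(\omega x)$.

Now we add up the weights one permutation at a time. The empty permutation contributes $1$. Suppose that $\pi$ is nonempty and that its last alternating run has length $l$. If some earlier alternating run is longer than $2$, then $\pi$ has no cuts. Otherwise $\sigma$ is good precisely when it takes $0$, $1$, or $2$ letters from the last run. Thus $\pi$ contributes
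\[
\omega^l+\omega^{l-1}+\omega^{l-2}=0\quad\text{if $l\ge2$},
\qquad\text{and}\qquad
\omega+1\quad\text{if $l=1$}.
\]
The permutations in the last case are those counted by $C(x)$.
\end{proof}

For example, $52143$ has alternating runs $5$ and $2143$. Its cuts are $5\,|\,2143$, $52\,|\,143$, and $521\,|\,43$, with total weight $\omega^4+\omega^3+\omega^2=0$.

Equation \eqref{e-key} has two unknowns, but both are real, so it determines them.

\begin{proof}[Proof of Theorem \ref{t-main}]
Let $-1<x<1$. The series in \eqref{e-key} converge, since the coefficients of $F$, $E$, and $C$ lie in $[0,1]$. The real-linear map $L(w)=\re w-\im w/\sqrt3$ sends $1$, $\omega$, $\omega^2$ to $1$, $-1$, $0$. In particular $L(1+\omega)=0$, so applying $L$ to \eqref{e-key} gives
\begin{equation}
\label{e-L}
F(x)\,L\bigl(E(\omega x)\bigr)=1.
\end{equation}
Since $L(E(\omega x))=\sum_nL(\omega^n)E_nx^n\!/n!$, this is \eqref{e-euler}.

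For \eqref{e-trig} we use the familiar identity
\[
\tan(p+iq)=\frac{2\sin(p+iq)\cos(p-iq)}{2\cos(p+iq)\cos(p-iq)}=\frac{\sin2p+i\sinh2q}{\cos2p+\cosh2q}.
\]
Taking $p+iq=\frac14\pi+\frac12\omega x$, so that $2p=\frac12\pi-\frac12x$ and $2q=\frac12\sqrt3x$, we get
\begin{equation}
\label{e-Ew}
E(\omega x)=\frac{\cos(\frac12x)+i\sinh(\frac12\sqrt3x)}{\sin(\frac12x)+\cosh(\frac12\sqrt3x)}.
\end{equation}
Substituting this in \eqref{e-L} gives \eqref{e-trig}.
\end{proof}

\subsection{Exact and asymptotic formulas for $f(n)/n!$}

We now turn to Nicolaescu's question. Let $D(z)=3\cos(\frac12z)-\sqrt3\sinh(\frac12\sqrt3z)$. The numerator of \eqref{e-trig} is $-2D'(x)$, so
\begin{equation}
\label{e-log}
F(z)=-2\,\frac{D'(z)}{D(z)}.
\end{equation}
This gives a sharper form of the asymptotic formula in \cite[Section 2.2]{gz}.

\begin{thm}
\label{t-asym}
For $n\ge1$ we have
\begin{equation}
\label{e-exact}
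\frac{f(n)}{n!}=2\sum_{\rho}\rho^{-n-1},
\end{equation}
where $\rho$ runs over the zeros of $D$, counted with multiplicity. Consequently
\[
\frac{f(n)}{n!}=2\beta^{n+1}+O(\delta^n)\qquad\text{with }\delta<\beta,
\]
where $1/\beta$ is the unique real zero of $D$ and $1/\delta$ is the least modulus of a nonreal zero. Numerically, $\beta=0.7693323708\cdots$ and $\delta=0.3049639861\cdots$.
\end{thm}

We first separate the real zero from the others.

\begin{lem}
\label{l-zeros}
The function $D$ has exactly one real zero $\alpha$. It is simple, and $0<\alpha<\frac32$. Every other zero $\rho$ satisfies $|\im\rho|>2$.
\end{lem}

\begin{proof}
On the real line $D'(x)=-\frac32\bigl(\sin(\frac12x)+\cosh(\frac12\sqrt3x)\bigr)<0$. Since $D(0)=3$ and $D(\frac32)<3(\cos\frac34-\frac34)<0$, the statements about $\alpha$ follow.

By conjugation, it remains to show that $D(2a+2ib)\ne0$ for real $a$ and $0<b\le1$. The function $\sqrt2\sin(\sqrt3b)-\sinh b$ is concave on $[0,1]$, zero at $0$, and positive at $1$, so it is positive on $(0,1]$. Also $\cosh(\sqrt3a)\ge1+\frac32a^2\ge\sqrt6\,|a|\ge\sqrt6\,|\sin a|$. Therefore
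\begin{align*}
-\im D(2a+2ib)&=3\sin a\sinh b+\sqrt3\cosh(\sqrt3a)\sin(\sqrt3b)\\
&>\bigl(3\sin a+\sqrt{3/2}\,\cosh(\sqrt3a)\bigr)\sinh b\ge0.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-asym}]
The function $D$ is entire, with $|D(z)|\le5e^{|z|}$ and $D(0)\neq0$. For such a function, Hadamard's factorization theorem \cite[Chapter 5]{ss} says that $\sum_\rho|\rho|^{-2}<\infty$ and that $D(z)=D(0)e^{\kappa z}\prod_\rho(1-z/\rho)e^{z/\rho}$ for some constant $\kappa$. By \eqref{e-log}, for small $z$ we have
\[
F(z)=-2\kappa+2\sum_\rho\Bigl(\frac1{\rho-z}-\frac1\rho\Bigr)=-2\kappa+2\sum_{n=1}^\infty z^n\sum_\rho\rho^{-n-1},
\]
which proves \eqref{e-exact}. The zero $\alpha$ contributes $2\beta^{n+1}$, and the rest contribute at most $2\delta^{n-1}\sum_\rho|\rho|^{-2}$ in absolute value. Lemma \ref{l-zeros} gives $\delta<\frac12<\frac23<\beta$.

It remains only to identify the decimal values. Solving $D(z)=0$ numerically, as in \cite{gz}, gives $\alpha=1.299828316\cdots$ and a pair of zeros near $-2.0583\pm2.5526\,i$, of modulus $3.279075713\cdots$. To see that no closer pair has been missed, we apply Jensen's formula \cite[Chapter 5]{ss} to $D/3$. It says that $\prod_{|\rho|<6}6/|\rho|$ is the geometric mean of $|D/3|$ on the circle $|z|=6$. This is at most the quadratic mean, which by Parseval's identity is
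\[
\biggl(\sum_{k\text{ even}}\frac{9^k}{k!^2}+\frac13\sum_{k\text{ odd}}\frac{27^k}{k!^2}\biggr)^{1/2}=(714.8\cdots)^{1/2}<27.
\]
Two pairs of nonreal zeros in $|z|\le3.6$, together with $\alpha$, would make the product exceed $4\,(5/3)^4>30$.
\end{proof}

Sums like \eqref{e-exact} are known for the Euler numbers and for permutations that cyclically avoid the consecutive pattern $123$; see Ehrenborg \cite{ehr}, where they arise from the eigenvalues of an integral operator.

\section{Other Restrictions on Alternating Runs}
\label{s-3}

\subsection{The last run}

The series $C(x)$ was found in \cite[Section 4.4]{gz} from an extension of the run theorem. Here it comes from the imaginary part of \eqref{e-key}, which reads $F(x)\im E(\omega x)=\frac12\sqrt3\,C(x)$. By \eqref{e-trig} and \eqref{e-Ew},
\[
C(x)=\frac{2\sqrt3\sinh(\frac12\sqrt3x)}{3\cos(\frac12x)-\sqrt3\sinh(\frac12\sqrt3x)}.
\]
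Writing $C(x)=\sum_nc(n)x^n\!/n!$, we have the following values, which agree with the tables in \cite{gz}:
\[
\begin{array}{c|cccccccccc}
n&0&1&2&3&4&5&6&7&8&9\\ \hline
f(n)&1&1&2&4&13&50&229&1238&7614&52706\\
c(n)&0&1&1&3&9&34&159&853&5249&36369
\end{array}
\]

\subsection{Runs of bounded length}

With $m$th roots of unity in place of cube roots, we recover the generalization of \eqref{e-euler} given in \cite[Section 4.3]{gz}.

\begin{thm}[Gessel and Zhuang]
For $m\ge2$, the exponential generating function for permutations whose alternating runs are all shorter than $m$ is
\[
F_m(x)=\left[\sum_{n=0}^\infty\left(E_{mn}\frac{x^{mn}}{(mn)!}-E_{mn+1}\frac{x^{mn+1}}{(mn+1)!}\right)\right]^{-1}.
\]
\end{thm}

\begin{proof}
Let $C_l(x)$ count those of these permutations whose last alternating run has length $l$, with $C_0(x)=1$. Let $\zeta\ne1$ be an $m$th root of unity. We repeat the proof of Lemma \ref{l-cut} with weights $\zeta^k$, now requiring the alternating runs of $\sigma$ to be shorter than $m$. If $\pi$ has any cuts, then $\sigma$ may take from $0$ to $\min(l,m-1)$ letters of the last run, so the weights cancel when $l\ge m-1$. Hence $F_m(x)E(\zeta x)=\sum_{l=0}^{m-2}(1+\zeta+\cdots+\zeta^l)C_l(x)$, and so
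\[
F_m(x)\,(1-\zeta^{-1})E(\zeta x)=\sum_{l=0}^{m-2}(\zeta^l-\zeta^{-1})C_l(x).
\]
The last equation also holds for $\zeta=1$, and we average it over all $m$th roots of unity. The right side becomes $1$. On the left, the average of $\zeta^n-\zeta^{n-1}$ is $1$ if $n\equiv0\pmod m$, $-1$ if $n\equiv1\pmod m$, and $0$ otherwise.
\end{proof}

The same proof, with increasing runs in place of alternating runs and $e^x$ in place of $E(x)$, gives the formula of David and Barton \cite[pp.~156--157]{db} for permutations whose increasing runs are all shorter than $m$.

\end{document}
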